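\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\Mgb}{\ov{M_g}}
\newcommand{\Ma}{M^{\rm alg}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Universality of Brill--Noether loci and dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed subset of $(\PP^1)^s$ defined over $\Z$ is cut out, on a suitable $s$-dimensional boundary stratum of $\Mgb$, by the closure of the locus of curves with a $g^2_d$. One graph works in all characteristics. For $s=0$ we obtain trivalent graph curves which are limits of curves with a $g^2_d$ in exactly a prescribed finite set of positive characteristics. For every $r\geq 2$, we show that the existence of a $(d,r)$-gonal stable curve with given dual graph can encode any system of polynomial equations over $\Z$.
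\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

\subsection{Introduction}
This paper is about the way in which Brill--Noether loci meet the boundary of the moduli space of curves.

Let $M^r_{g,d}\subset M_g$ be the locus of smooth curves carrying a linear series of degree $d$ and rank $r$. A stable curve is called \emph{$(d,r)$-gonal} if it belongs to the closure $\ov{M^r_{g,d}}\subset\Mgb$. Caporaso \cite{C} asked whether a graph, together with its divisor theory, tells us if it is the dual graph of some $(d,r)$-gonal curve. For $r=1$ she gave a combinatorial criterion in terms of harmonic morphisms to trees, based on the admissible coverings of \cite{HM}. For arbitrary $r$ she gave a necessary condition: some refinement of the graph has a divisor of degree $d$ and rank at least $r$.

We show that from rank two on the answer is as complicated as an arbitrary system of equations. Suppose that a weightless graph $G$ has $s$ vertices of valency four, and that its other vertices are trivalent. The cross-ratios at the $s$ vertices parametrize the closure of the stratum of $G$, by the finite gluing morphism
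$$\gamma_G:(\PP^1)^s=(\ov{M_{0,4}})^s\longrightarrow\Mgb .$$

\begin{thm}\label{exact}
Let $s\geq0$ and let $Z\subset(\PP^1_\Z)^s$ be a closed subscheme. There exist an integer $d$ and a graph $G$ as above, of genus $g$, such that over every algebraically closed field $k$ we have an equality of sets
$$\gamma_G^{-1}\bigl(\ov{M^2_{g,d}}\bigr)=Z(k).$$
\end{thm}

No auxiliary parameters are added to $Z$, and no part of it is removed. We deduce this from the more precise Theorem~\ref{main}, which also bounds $d$.

When $s=0$ the stratum is a single point, a \emph{graph curve} in the sense of \cite{BE}. Thus for every prime $p$ there is a graph curve which is $(d,2)$-gonal in characteristic $p$ and in no other, and we can take $d=O(\log p)$; see Corollary~\ref{primes}. By contrast, the lifting theory in rank one depends on the characteristic only when this is at most the degree \cite{ABBR}. Over $\mathbb C$, deciding whether a graph is the dual graph of a $(d,2)$-gonal curve is at least as hard as deciding whether a system of polynomial equations has a solution; see Corollary~\ref{hard}.

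In arbitrary rank we prove the following.

\begin{thm}\label{allr}
Let $r\geq2$ and let $S$ be a scheme of finite type over $\Z$. There exist an integer $d$ and a weightless stable graph $G$ such that, for every algebraically closed field $k$, there is a $(d,r)$-gonal curve over $k$ with dual graph $G$ if and only if $S(k)\neq\emptyset$.
\end{thm}

We do not know whether the stronger Theorem~\ref{exact} holds for $r\geq3$.

These results belong to the family of universality theorems that began with Mn\"ev \cite{Mn}; see \cite{La}, \cite{KT}, \cite{V}. As in those works, arithmetic enters through von Staudt's constructions. The closest earlier results are due to Cartwright \cite{Ca}, who proved that lifting a \emph{given} rank-two divisor on a graph to a \emph{regular} smoothing is a universal problem, and to Len \cite{Le}, who related the algebraic rank of the same divisors to the realizability of matroids. The failure of one divisor to lift does not show that a stratum misses $\ov{M^2_{g,d}}$. For that one must exclude every linear series on every smoothing, hence every divisor class for every choice of edge lengths. This is especially delicate for a trivalent graph, where any vertex can be cut off by removing three edges.

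We handle all smoothings at once by taking the limit of a linear series in coordinates in which a large set of \emph{nodes} is semistable, in the sense of geometric invariant theory. We then exhibit a trivalent ``frame'' on which every such limit of small enough degree is a quadrilateral (Proposition~\ref{frame}). That many pairwise adjacent trees force a large degree is familiar, in rank one, from the treewidth bound of \cite{DG}.

There are four sections. The rest of this one fixes conventions and constructs the limits we use. In Section~\ref{graphsec} we pass from equations to graphs, and from solutions to $(d,2)$-gonal curves. Section~\ref{rigidsec} contains the converse, the proof of Theorem~\ref{exact}, and its consequences. Theorem~\ref{allr} is proved in Section~\ref{highsec}.

\subsection{Graphs and curves}
Throughout, $k$ is an algebraically closed field of any characteristic. Our graphs are connected, and may have multiple edges. They are all weightless, so the components of the corresponding curves are rational. For a stable graph $G$ of genus $g$, we write $\Ma(G)\subset\Mgb$ for the locus of curves with dual graph $G$.

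We identify $w\in\PP^1$ with the stable four-pointed curve $(\PP^1;0,1,\infty,w)$. When $w\in\{0,1,\infty\}$ this curve has two components, and the fourth marked point lies on the same component as the point labelled $w$.

\subsection{Balanced limits of linear series}
We use two facts from geometric invariant theory. First, an ordered set of $n$ points of $\PP^r$ is semistable for $\mathrm{SL}_{r+1}$ if and only if every linear subspace of dimension $j$ contains at most $n(j+1)/(r+1)$ of them \cite[Ch.~11]{D}. Second, a semistable configuration over $k((t))$ acquires semistable reduction after a finite field extension and a change of coordinates \cite[Lemma~5.3]{Mu}.

\begin{lemma}\label{limit}
Let $X$ be a $(d,r)$-gonal stable curve, and $\Sigma$ a set of at least $r+1$ nodes of $X$. There exist a nodal curve $X'$ with stabilization $\pi:X'\to X$, a morphism $f:X'\to\PP^r$ of degree at most $d$, and points $x_e\in\pi^{-1}(e)$ for $e\in\Sigma$, such that for every linear subspace $W\subset\PP^r$
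\begin{equation}\label{ss}
|\{e\in\Sigma: f(x_e)\in W\}|\leq\frac{\dim W+1}{r+1}\,|\Sigma|.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smoothing of $X$ over $k[[t]]$ whose geometric generic fiber has a $g^r_d$. Removing base points, we get a non-degenerate map of degree at most $d$ from this fiber to $\PP^r$. Infinitely many of its points specialize to a given node, and only finitely many map to a given hyperplane. So we can choose one point specializing to each $e\in\Sigma$, with images in linearly general position. These images are semistable. After a base change and a change of coordinates, so is their reduction. Now apply stable reduction for pointed maps, which is valid in every characteristic \cite{AO}, and take the special fiber.
\end{proof}

We call $f$ a \emph{balanced limit}. The fibers of $\pi$ are connected. We say that a node $e$ of $X$ is \emph{closed} if $f$ is constant on $\pi^{-1}(e)$, and \emph{open} otherwise. The two preimages of a closed node on the strict transforms of the components of $X$ have the same image. An open node uses at least one unit of the degree of $f$.

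\section{Equations and graphs}\label{graphsec}

\subsection{Systems}
\begin{defi}
\begin{enumerate}[{\bf(A)}]
\item A \emph{system} $\Sy$ consists of a non-empty finite set of \emph{variables}, a subset $\Omega$ of \emph{gauged} variables, and finitely many \emph{relations} $a+b=c$ or $ab=c$ among the variables. Its \emph{size} is the total number of variables and relations.
\item A \emph{proper solution} assigns to the variables values in $k\smallsetminus\{0,1\}$ satisfying the relations.
\item A \emph{weak solution} assigns to each variable $a$ a value $a_1/a_0\in\PP^1(k)$, so that the relations hold in their homogeneous forms
\begin{equation}\label{weak}
a_1b_0c_0+a_0b_1c_0=a_0b_0c_1,\qquad\text{resp.}\qquad a_1b_1c_0=a_0b_0c_1 .
\end{equation}
\item We denote by $\mathrm{Pr}(\Sy)\subset\PP^1(k)^\Omega$ the closure of the set of restrictions to $\Omega$ of the proper solutions, and by $\mathrm{Wk}(\Sy)$ the set of restrictions of the weak solutions.
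\end{enumerate}
\end{defi}

In general $\mathrm{Wk}(\Sy)$ is larger than $\mathrm{Pr}(\Sy)$. We only need them to agree on one slice.

\begin{lemma}\label{system}
Let $Z\subset(\PP^1_\Z)^s$ be closed. There exist a system $\Sy$ with $\Omega=\{u_1,\dots,u_s\}\sqcup\Omega_0$, and a point $w_0\in\{0,1\}^{\Omega_0}$, such that for every $k$ and every $z\in\PP^1(k)^s$
$$(z,w_0)\in\mathrm{Wk}(\Sy)\ \Longrightarrow\ z\in Z(k)\ \Longrightarrow\ (z,w_0)\in\mathrm{Pr}(\Sy).$$
\end{lemma}

\begin{proof}
To \emph{pin} a variable to $0$ or $1$ means to put it in $\Omega_0$, with that coordinate in $w_0$. Each variable will be either an \emph{input}, or defined from earlier ones by one relation.

Start with inputs $u_1,\dots,u_s$, an input $e$ pinned to $1$, and variables $v_i$ defined by $u_iv_i=e$. All further variables are obtained by sums, differences and products. Whenever we need $a\ast b$, where $\ast$ is one of these operations, we compute instead $a+t$ and then $(a+t)\ast b$, with $t$ a new input pinned to $0$. This ensures that, in every characteristic, each variable is a non-constant regular function on the irreducible variety $U$ of values of the inputs with all $u_i\neq0$. Hence a general point of $U$ gives a proper solution, and the image of $U$ in $\PP^1(k)^\Omega$ lies in $\mathrm{Pr}(\Sy)$.

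Choose finitely many multihomogeneous forms defining $Z$, and do the following for each of them, $F$. Let $(D_1,\dots,D_s)$ be its multidegree. For $I\subset\{1,\dots,s\}$, its expression in the chart with coordinates $u_i$ for $i\notin I$ and $v_i=1/u_i$ for $i\in I$ is
$$F_I=\sum_{0\leq\alpha_i\leq D_i}c_\alpha\prod_{i\notin I}u_i^{\alpha_i}\prod_{i\in I}v_i^{D_i-\alpha_i}.$$
Compute each integer $c_\alpha$, even if it is zero, from $e$. Add to it a new input $t_\alpha$ pinned to $0$. With these variables as coefficients, compute each $F_I$, and pin the result to $0$. Only the indices $i$ with $D_i>0$ matter in the choice of $I$.

Consider a weak solution restricting to $(z,w_0)$, and let $I=\{i:z_i=\infty\}$. By \eqref{weak} we have $v_i=0$ for $i\in I$. Also by \eqref{weak}, a sum, difference or product of finite values is finite and has the usual value. Hence $F_I(z)=0$ for every $F$, and $z\in Z(k)$.

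Conversely, let $z\in Z(k)$ and define $I$ in the same way. Given $u\in(k^*)^s$, give the other inputs their pinned values, with one exception for each $F$: set $t_\alpha=-F_I(u)$, where $\alpha$ is the index of the constant term of $F_I$. Then the perturbed form vanishes at $u$, in every chart. As $u$ tends to $z$ the exceptional inputs tend to $0$. So $(z,w_0)$ is in the closure of the image of $U$.
\end{proof}

\subsection{The graph of a system}\label{constr}
Fix a system $\Sy$. In $\PP^2$, with affine coordinates $(x,y)$, consider the four \emph{sides}
$$\Lambda_1:y=0,\qquad \Lambda_2:x=0,\qquad \Lambda_3:x+y=1,\qquad \Lambda_4=\text{line at infinity}.$$
They meet in six \emph{corners} $p_{ij}=\Lambda_i\cap\Lambda_j$. These are $O=(0,0)$, $E_1=(1,0)$, $E_2=(0,1)$, and $I_j=p_{j4}$ for $j=1,2,3$.

We now describe an abstract configuration. Its points will be called \emph{sites} and its lines \emph{strands}. The sites are listed below, with the positions at which a proper solution \emph{draws} them.
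\begin{itemize}
\item The six corners.
\item For each variable $a$, three \emph{variable sites} $P^1_a,P^2_a,P^3_a$, drawn at $(a,0)$, $(0,a)$, $(1,a)$. Their \emph{axes} are the lines $OI_1$, $OI_2$, $E_1I_2$.
\item For each relation a \emph{test site} $T$, drawn at $(a,b)$ for $a+b=c$, and at $(a,c)$ for $ab=c$.
\end{itemize}
A strand passes through three or four sites. There are four kinds.
\begin{itemize}
\item \emph{Cevians.} For each variable, $(I_3,P^1_a,P^2_a)$ and $(I_1,P^2_a,P^3_a)$. For each relation, the three strands
\begin{align*}
&(I_2,P^1_a,T),\quad(I_1,P^2_b,T),\quad(I_3,P^1_c,T)&&\text{for } a+b=c,\\
&(I_2,P^1_a,T),\quad(O,P^3_b,T),\quad(I_1,P^2_c,T)&&\text{for } ab=c.
\end{align*}
\item \emph{Carriers.} For each variable site $P$, lying on $j$ cevians, $j+1$ strands through $P$ and the two corners that name its axis.
\item \emph{Gauges.} For each $a\in\Omega$, one strand $(O,E_1,I_1,P^1_a)$.
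\item \emph{Frame strands.} For $i=1,\dots,4$, a \emph{class} of $M$ strands through the three corners on $\Lambda_i$.
\end{itemize}
Here $M=C_0N$, where $N$ is the number of strands of the first three kinds and $C_0$ is a large absolute constant, to be fixed in Section~\ref{rigidsec}. We let
$$d=4M+N$$
be the number of strands. We number them $1,\dots,d$, with the kinds in the order above. Notice that
\begin{equation}\label{off}
\text{the corner of a cevian is not on the axis of any of its variable sites.}
\end{equation}

Certain pairs of strands through a common site are \emph{linked} at that site.
\begin{enumerate}[(L1)]
\item Frame strands of different classes are linked at their common corner.
\item Every other strand is linked, at each of its corners, to all the strands of one class through that corner. For a carrier or a gauge we choose a class whose side is not the axis of its variable site.
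\item At a variable site, each cevian is linked to each carrier and gauge.
\item At a test site, the last of the three cevians is linked to the other two.
\end{enumerate}

Each strand $\ell$ now gives a tree with legs. It has a \emph{center}, and one \emph{branch} for each site on $\ell$. Let $\ell_1<\dots<\ell_j$ be the strands linked to $\ell$ at this site; we have $j\geq1$. If $j=1$ the branch is a leg attached to the center. Otherwise it is a path with $j-1$ new vertices issuing from the center. Its $i$-th vertex has a leg for $\ell_i$, and its last vertex has a second leg for $\ell_j$. Joining the two legs of each link into an edge we obtain a connected graph $G_\Sy$, of genus $g$.

The centers of the gauges have valency four, and all other vertices of $G_\Sy$ are trivalent. For $w\in\PP^1(k)^\Omega$ we write $X(w)=\gamma_{G_\Sy}(w)$, where the branches at $O,E_1,I_1,P^1_a$ of the gauge of $a$ are attached at $0,1,\infty,w_a$.

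\begin{thm}\label{main}
The integer $d$ is bounded by an absolute constant times the size of $\Sy$. For every $k$ and every $w\in\PP^1(k)^\Omega$ the following hold.
\begin{enumerate}[{\bf(A)}]
\item If $w\in\mathrm{Pr}(\Sy)$, then $X(w)$ is $(d,2)$-gonal.
\item If $X(w)$ is $(d,2)$-gonal, then $w\in\mathrm{Wk}(\Sy)$.
\end{enumerate}
\end{thm}

The bound on $d$ is clear. We prove (A) now, and (B) in Subsection~\ref{proofmain}.

\subsection{From solutions to plane curves}
The next lemma is standard deformation theory; compare \cite[Sect.~2]{GHS}.

\begin{lemma}\label{smooth}
Let $Y$ be a stable curve with $d\geq2$ components. Let $f:Y\to\PP^2$ map each component isomorphically onto a line, and intersecting components onto different lines. Then $Y$ is $(d,2)$-gonal.
\end{lemma}

\begin{proof}
The map $f$ is unramified, with normal bundle $\mathcal N=\omega_Y\otimes f^*\OO(3)$. The subsheaf of sections of $\mathcal N$ vanishing at the nodes is the direct sum of line bundles of degree $1$ on the components, so it has no $H^1$. Hence $H^1(\mathcal N)=0$, and $H^0(\mathcal N)$ surjects onto the sum of the fibers at the nodes. So the deformations of $(Y,f)$ are unobstructed and a general one smooths all nodes. The deformed map is still non-degenerate of degree $d$.
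\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (A)]
As $\ov{M^2_{g,d}}$ is closed, we may assume that $w$ is the restriction of a proper solution. Draw the sites accordingly. Since no variable equals $0$ or $1$, the sites of a strand $\ell$ are distinct points of a line $L_\ell=0$. For the same reason no cevian is drawn as a side, and the three cevians at a test site are drawn as distinct lines. Together with \eqref{off}, this shows that linked strands are drawn as different lines.

Use the same linear form for equal lines, and let $h$ be a linear form vanishing at no site. We perturb $L_\ell$ to
$$L_\ell+\eps^{\ell}h .$$
Suppose that $\ell$ is linked to $\ell'<\ell''$ at the same site. By (L1)--(L4) and our numbering, either $L_{\ell'}=L_{\ell''}$ or $\ell'<\ell$. The three lines are concurrent, so the determinant of the three perturbed forms is
$$\eps^{\ell}\det(h,L_{\ell'},L_{\ell''})+\eps^{\ell'}\det(L_\ell,h,L_{\ell''})+\eps^{\ell''}\det(L_\ell,L_{\ell'},h).$$
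The middle coefficient is not zero, so this has order exactly $\ell'$ in $\eps$. Hence, on the perturbed line $\ell$, the intersection points with $\ell'$ and $\ell''$ agree exactly to order $\ell'$.

Mark each perturbed line at its intersections with the lines linked to it. For general $\eps$ the marked points are distinct. By the computation above, the stable limit of this pointed line as $\eps\to0$ has the tree of $\ell$ as its dual graph, and its center is the original line marked at the sites. Gluing the perturbed lines along the links only, we get stable curves $Y_\eps$ tending to $X(w)$. They are $(d,2)$-gonal by Lemma~\ref{smooth}, hence so is $X(w)$.
\end{proof}

\section{Rigidity in rank two}\label{rigidsec}

Assume that $X=X(w)$ is $(d,2)$-gonal. Let $\Sigma$ be the set of the $6M^2$ nodes corresponding to the links between frame strands, and let $f:X'\to\PP^2$ be a balanced limit.

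A component of $X'$ lying over the node of a link is attributed to that link. Any other component is attributed to the strand containing its image in $X$, and also to a branch if that branch contains its image. The components attributed to a strand form a connected curve. So do those of a branch, and those of a strand with one branch removed. We speak of the \emph{degree} and the \emph{image} of these objects under $f$. A branch consisting of one leg is regarded as a point of the strict transform of the center; it is contracted. We have
\begin{equation}\label{budget}
\sum_{\ell}\deg\ell+|\{\text{open links}\}|\leq d=|\{\text{strands}\}|.
\end{equation}
The image of a closed link lies in the images of the two branches it joins. The image of a strand of degree one is a line.

\subsection{The frame}
Set $\eta=M^{-1/2}+N/M\leq2C_0^{-1/2}$. \emph{Almost all} strands of a class means all but $O(\eta)M$ of them. All the implied constants below are absolute and there are finitely many of them. We fix $C_0$ so large that $\eta$ is small compared with all of them.

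The branch at $p_{ij}$ of a strand of class $i$ will be called its \emph{$j$-branch}.

\begin{prop}\label{frame}
After a change of coordinates in $\PP^2$, almost all strands of each class $i$ have degree one and have their $j$-branch contracted to $p_{ij}$, for every $j\neq i$.
\end{prop}

\begin{proof}
In this proof all strands are frame strands. Place a mass $M^{-2}$ at $f(x_e)$ for each $e\in\Sigma$. The links between two given classes $i,j$, which we call the $ij$-links, have total mass $1$. By \eqref{ss},
\begin{equation}\label{mass}
\text{a point has mass }\leq2,\qquad\text{the complement of a line has mass }\geq2 .
\end{equation}
There are at most $5M$ open links, so they have mass $O(\eta)$. Call a strand \emph{good} if it has at most $\sqrt M$ open links. Almost all strands are good. Let $\alpha_iM$ and $\beta_iM$ be the numbers of strands of class $i$ of degree $0$ and of degree $\geq2$. By \eqref{budget},
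\begin{equation}\label{ab}
\textstyle\sum\beta_i\leq\sum\alpha_i+\eta .
\end{equation}

We shall use two observations repeatedly. First, if a good strand of class $i$ has its $j$-branch contracted to a point $u$, then almost all strands of class $j$ have $u$ in the image of their $i$-branch. Second, let a strand of degree $\leq1$ have $u$ in the image of a given branch. If that branch is not contracted, the rest of the strand is. So at least one of the following holds:
\begin{enumerate}[(i)]
\item the given branch is contracted to $u$;
\item the other two branches are contracted to $u$;
\item the other two branches are contracted to one point $v\neq u$.
\end{enumerate}

\smallskip\noindent
\emph{Step 1. No two distinct points lie in the images of almost all strands of two classes.}

Suppose $u\neq v$ do so for the classes $3$ and $4$, and let $\Lambda$ be the line $uv$. Then $\alpha_3,\alpha_4=O(\eta)$. Setting $\alpha=\alpha_1+\alpha_2$, we get $\beta_3+\beta_4\leq\alpha+O(\eta)$.

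Assume that a good strand of class $1$ is contracted to a point $q\notin\Lambda$. Then almost all strands of classes $3,4$ pass through $u,v,q$ and have degree $\geq2$. So $\alpha\geq2-O(\eta)$, and almost all strands of class $2$ are contracted, necessarily to $q$. Then $q$ has mass at least $3-O(\eta)$, against \eqref{mass}. The same holds with classes $1$ and $2$ exchanged.

So, up to mass $O(\eta)$, a link off $\Lambda$ joins two strands each of which is either non-contracted of class $1$ or $2$, or of degree $\geq2$ and of class $3$ or $4$. Up to $O(\eta)$, the mass off $\Lambda$ is therefore at most
\begin{align*}
&(1-\alpha_1)(1-\alpha_2)+(2-\alpha)(\beta_3+\beta_4)+\beta_3\beta_4\\
&\qquad\leq\Bigl(1-\frac\alpha2\Bigr)^2+(2-\alpha)\alpha+\frac{\alpha^2}4=1+\alpha-\frac{\alpha^2}2\leq\frac32 .
\end{align*}
This contradicts \eqref{mass}.

\smallskip\noindent
\emph{Step 2. No good strand is contracted.}

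Suppose that a good strand of class $1$ is contracted to $u$. By Step~1, all contracted good strands of class $1$ have image $u$. Almost all strands of classes $2,3,4$ have $u$ in the image of their $1$-branch. No good one among them satisfies (iii), because $u$ and $v$ would contradict Step~1 for the other two of these classes.

For $j=2,3,4$, let $\sigma_j$ be the proportion of strands of class $j$ with $1$-branch contracted to $u$, and $\tau_j$ the proportion with the other two branches contracted to $u$. Strands contracted to $u$ count in both, so
$$\sigma_j+\tau_j\geq1-\beta_j+\alpha_j-O(\eta).$$
By \eqref{ab}, $\sum(\sigma_j+\tau_j)\geq3-\alpha_1-O(\eta)$. Up to $O(\eta)$, the $1j$-links put mass at least $\alpha_1+(1-\alpha_1)\sigma_j$ at $u$, and the $jl$-links, for $j,l\geq2$, at least $(\tau_j+\tau_l)/2$. So, up to $O(\eta)$, the mass of $u$ is at least
$$3\alpha_1+(1-\alpha_1)(3-\alpha_1)=3-\alpha_1+\alpha_1^2\geq\frac{11}4,$$
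against \eqref{mass}.

By Step~2 and \eqref{ab}, almost all strands have degree one. From now on we only consider good strands of degree one.

\smallskip\noindent
\emph{Step 3. No such strand has two branches contracted to the same point.}

Suppose that a strand of class $1$ has its $3$- and $4$-branches contracted to $u$. Then almost all strands of classes $3,4$ have $u$ in the image of their $1$-branch.

Assume first that none of these satisfies (iii). Then each has its $1$-branch or its $2$-branch contracted to $u$. So the $13$-, $23$-, $14$- and $24$-links put mass at least $2-O(\eta)$ at $u$. By \eqref{mass}, the $34$-links put mass $O(\eta)$ there. But a closed link between two strands whose images are different lines through $u$ maps to $u$. Hence all but $O(\eta)M^2$ pairs of strands of classes $3$ and $4$ have equal images. It follows that almost all strands of these two classes have the same image, against Step~1.

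So some strand, say of class $3$, satisfies (iii) with a point $v\neq u$. Then almost all strands of classes $2,4$ have $v$ in the image of their $3$-branch. In particular almost all strands of class $4$ have image $\Lambda=uv$, and so the $4$-branch of every strand of class $2$ or $3$ meets $\Lambda$.

Take a strand of class $3$ with $u$ in the image of its $1$-branch, and with image other than $\Lambda$. The image of its $4$-branch contains $u$, so (iii) fails. So does (ii), for otherwise almost all strands of classes $2$ and $4$ would pass through $u$ and $v$. Hence its $1$-branch is contracted to $u$.

Take a strand of class $2$ with $v$ in the image of its $3$-branch, and with image other than $\Lambda$. Apply (i)--(iii) to $v$ and the $3$-branch. The image of the $4$-branch contains $v$, so (iii) fails. So does (i), for otherwise almost all strands of classes $3$ and $4$ would pass through $u$ and $v$. Hence its $1$-branch is contracted to $v$.

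Therefore, up to mass $O(\eta)$, only $23$-links lie off $\Lambda$. This contradicts \eqref{mass}.

\smallskip\noindent
\emph{Conclusion.} By Step~3, a good strand of degree one has its three branches contracted, to three distinct points. Two such strands of class $i$ have closed links to a common such strand of class $j$. So the image $q_{ij}$ of the $j$-branch does not depend on the strand, and $q_{ij}=q_{ji}$. All these strands of class $i$ thus have the same image line. The four lines are distinct by Step~1. No three are concurrent, since the three points $q_{ij}$ on each are distinct. A projective transformation takes them to $\Lambda_1,\dots,\Lambda_4$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and \ref{exact}}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main} (B)]
Use the coordinates of Proposition~\ref{frame}. The strands described there have total degree at least $(4-O(\eta))M$, so by \eqref{budget} there are only $O(\eta)M$ open links. Every branch at a corner, of any strand, is linked to a whole class. Hence it has a closed link to one of those strands, and \emph{its image contains that corner}. In particular frame strands, carriers and gauges have degree at least one. A carrier or gauge of degree one maps onto the axis of its variable site.

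We claim that all strands have degree one and all links are closed. Assign each cevian to its first variable site. For a variable site $P$, let $\delta(P)$ be the number of open links at $P$, plus the sum of $\deg\ell-1$ over the carriers through $P$ and the cevians assigned to $P$. If none of these cevians is contracted, then $\delta(P)\geq0$. Suppose one is contracted. Its image is its corner, which is off the axis by \eqref{off}. So every carrier through $P$ has degree $\geq2$ or has an open link to this cevian. There are more carriers than cevians through $P$, so $\delta(P)>0$. On the other hand \eqref{budget} gives $\sum_P\delta(P)\leq0$. Hence no cevian is contracted, and the claim follows from \eqref{budget}.

A cevian through a variable site $P$ now maps onto a line through its corner, which meets the axis of $P$ in one point. The branch at $P$ of a carrier or a gauge is contracted, because the rest of the strand passes through two corners. By (L3), all these branches are contracted to the same point $\rho(P)$ of the axis, and every cevian through $P$ passes through $\rho(P)$.

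Give the variable $a$ the value $\bar a\in\PP^1(k)$ such that $\rho(P^1_a)=(\bar a,0)$. The two cevians of $a$ show that $\rho(P^2_a)=(0,\bar a)$ and $\rho(P^3_a)=(1,\bar a)$, where $\bar a=\infty$ stands for the point at infinity of each axis.

The branch of a cevian at a test site is contracted, because the rest of the cevian passes through its corner and through a point of an axis. By (L4), the three cevians of a relation therefore map onto concurrent lines. These lines are
$$x=\bar a,\quad y=\bar b,\quad x+y=\bar c,\qquad\text{resp.}\qquad x=\bar a,\quad y=\bar bx,\quad y=\bar c,$$
read in homogeneous form. The vanishing of their determinant is exactly \eqref{weak}. So we have a weak solution.

It remains to show that $\bar a=w_a$ for $a\in\Omega$. Suppose that $w_a\notin\{0,1,\infty\}$, so the center of the gauge is irreducible. Each of the four branches is contracted, since the rest of the gauge passes through two corners. So the center maps isomorphically onto the line $y=0$, sending $0,1,\infty,w_a$ to $O,E_1,I_1,(\bar a,0)$. Thus $\bar a=w_a$.

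If $w_a\in\{0,1,\infty\}$, the node of the center divides the gauge into two connected halves. The half with two corner branches has degree one. The other half is contracted, so $\rho(P^1_a)$ is the remaining corner. Again $\bar a=w_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Take $\Sy$ and $w_0$ from Lemma~\ref{system}. Let $G$ be obtained from $G_\Sy$ by splitting the center of the gauge of each pinned variable into two trivalent vertices, as prescribed by $w_0$. Then $G$ has $s$ vertices of valency four and $\gamma_G(z)=X(z,w_0)$. By Theorem~\ref{main} and Lemma~\ref{system}, this curve is $(d,2)$-gonal if and only if $z\in Z(k)$.
\end{proof}

\subsection{Graph curves, tropical curves and complexity}

\begin{cor}\label{primes}
For every integer $n\geq2$ there exist $d=O(\log n)$ and a trivalent graph of genus $O(\log^2n)$ whose graph curve over $k$ is $(d,2)$-gonal if and only if $n=0$ in $k$.
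\end{cor}

\begin{proof}
Take $s=0$ and $Z=\operatorname{Spec}\Z/n$. Computing $n$ from its binary expansion, the system of Lemma~\ref{system} has size $O(\log n)$. The genus is at most the number of links, hence at most $d^2$.
\end{proof}

\begin{remark}
Let $n=p$ be prime, and let $G$ be this graph. Apply Baker's specialization lemma \cite{B} in characteristic $p$. It shows that a refinement of $G$, and a tropical curve with underlying graph $G$, have a divisor of degree $d$ and rank at least $2$. So $G$ satisfies the necessary conditions of \cite[Thm~3.1]{C}. Indeed it satisfies every necessary condition that is valid in all characteristics. Yet the only complex curve with dual graph $G$ is not $(d,2)$-gonal. Since $p$ is exponentially large in $d$, this is not an effect of wild ramification.
\end{remark}

\begin{cor}\label{hard}
From a system of polynomial equations over $\Z$ one can construct, in polynomial time, a stable graph $G$ and an integer $d$ such that the system has a complex solution if and only if $\Ma(G)$ contains a complex $(d,2)$-gonal curve.
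\end{cor}

\begin{proof}
Introducing new unknowns, reduce to equations $x+y=z$, $xy=z$ and $x=1$. Write each unknown as a difference of two new ones, $u_i$. The resulting equations are solvable in $(\mathbb C\smallsetminus\{0,1\})^s$ if and only if the original ones are solvable. Let $Z$ be defined by their multihomogenizations. Each has bounded degree and coefficients and involves at most six of the $u_i$, so the system of Lemma~\ref{system} has size linear in $s$ and the number of equations. Now apply Theorem~\ref{exact}, noting that $\gamma_G^{-1}(\Ma(G))=(\mathbb C\smallsetminus\{0,1\})^s$.
\end{proof}

\section{Higher rank}\label{highsec}

\subsection{The graph of a matroid}
A simple matroid $\mathcal M$ of rank three on $\{1,\dots,c\}$ is given by a collection of at least two subsets of size $\geq2$, its \emph{flats}, such that each pair of elements lies in exactly one flat. It is \emph{realizable} over $k$ if there are distinct lines $L_1,\dots,L_c\subset\PP^2_k$ such that three of them are concurrent exactly when their indices lie in a flat. We use Mn\"ev's theorem in the following form \cite[Thm~1.14]{La}, \cite[Sect.~5]{Ca}: for every affine scheme $S$ of finite type over $\Z$ there is such a matroid which is realizable over an algebraically closed field $k$ if and only if $S(k)\neq\emptyset$.

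Fix $\mathcal M$ and $r\geq2$, and set
$$m=r-1,\qquad n_0=2mc+4r+6,\qquad n=c+n_0,\qquad d=mn .$$
The graph $G_{\mathcal M,r}$ has $n$ \emph{main} vertices $1,\dots,n$. The first $c$ are \emph{special} and the other $n_0$ are \emph{general}. A \emph{junction} on two main vertices is an edge between them. A junction on $b\geq3$ main vertices is a complete graph on $b$ new vertices, matched to the given ones by $b$ edges. We insert
\begin{itemize}
\item $m$ edges between any two main vertices which are not both special;
\item one junction on each flat of $\mathcal M$;
\item $m-1$ junctions on the set of all special vertices.
\end{itemize}
The resulting graph is stable, and any two main vertices have exactly $m$ junctions in common.

\begin{thm}\label{matroid}
There is a $(d,r)$-gonal curve over $k$ with dual graph $G_{\mathcal M,r}$ if and only if $\mathcal M$ is realizable over $k$.
\end{thm}

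Theorem~\ref{allr} follows, after replacing $S$ by the disjoint union of the members of a finite affine cover.

\subsection{Proof of Theorem~\ref{matroid}}
Suppose that $\mathcal M$ is realized by lines $y=\lambda_i(x)$; we may assume that no two are parallel. Let $Q(x)$ have degree $m-1$ and simple roots, different from the abscissas of the intersection points. Set $P_i=Q\lambda_i$ for $i\leq c$, and let $P_i$ be a general polynomial of degree $m$ for $i>c$. Consider the curves $y=P_i(x)$ in the total space of $\OO_{\PP^1}(m)$. They are pairwise transverse, and their intersection points correspond to the junctions.

Replace $P_i$ by $P_i+\eps R_i$, with general constants $R_i$. Near an intersection point of abscissa $x_0$, the curves $i$ and $j$ now meet at
$$x=x_0-\eps\,\frac{R_i-R_j}{P_i'(x_0)-P_j'(x_0)}+O(\eps^2).$$
For fixed $i$ the coefficients of $\eps$ are distinct. So the union $Y_\eps$ of the perturbed curves is nodal for general $\eps$, and its stable limit as $\eps\to0$ has dual graph $G_{\mathcal M,r}$.

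The map $(1:x:\dots:x^m:y)$ embeds our surface in $\PP^r$ as a cone of degree $m$ minus its vertex, and $Y_\eps$ is cut out on the cone by $n$ hyperplanes. By Bertini's theorem it is a limit of smooth non-degenerate curves of degree $mn$. Hence $Y_\eps$ and its limit are $(d,r)$-gonal.

\smallskip
Conversely, let $X$ be $(d,r)$-gonal with dual graph $G_{\mathcal M,r}$. Let $f:X'\to\PP^r$ be a balanced limit for the set $\Sigma$ of the $m\binom{n_0}2$ edges between general vertices. Let $C_i\subset X'$ be the strict transform of the $i$-th main component, and $e_i$ the degree of $f$ on it.

\smallskip\noindent
\emph{Step 1. A hyperplane $H$ contains the image of at most one general component.}

Suppose it contains $a$ of them. An edge joining one of these to one of the other $n_0-a$ is either open, or gives a point of the latter component mapping to $H$. So $ma(n_0-a)\leq d=mn$. As $2(n_0-2)>n$, we have $a\leq1$ or $a\geq n_0-1$. In the second case all closed edges of $\Sigma$ map to $H$. Then \eqref{ss} gives $m\binom{n_0}2\leq(r+1)d$, which is false since $n\leq2n_0$ and $n_0>4r+5$.

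\smallskip\noindent
\emph{Step 2. If $i$ is general, then $e_i\geq m$.}

The space of linear forms on $\PP^r$ has dimension $m+2$. If $e_i<m$, at least two independent forms vanish on $C_i$. By Step~1 they stay independent on every other general $C_j$, where they vanish at the closed edges between $i$ and $j$. So $e_j$ plus the number of open edges between $i$ and $j$ is at least $m+1$. Summing over $j$ gives $(m+1)(n_0-1)\leq mn$, which is false since $n_0>mc+r$.

\smallskip\noindent
\emph{Step 3. All $e_i$ equal $m$, and $f$ contracts everything else.}

By Step~2, the number of general $j$ with $e_j>m$, plus the number of open edges, is at most $mc$. So there are two general vertices $j,l$ with $e_j=e_l=m$ and with all adjacent edges closed. Let $H$ be a hyperplane containing $f(C_j)$. Suppose that $e_i<m$ for a special $i$. Since $m$ points of $C_i$ map to $H$, all of $C_i$ does. Then $2m$ points of $C_l$ map to $H$, hence all of $C_l$ does, against Step~1. So $e_i\geq m$ for all $i$, and the assertion follows from $\deg f\leq mn$.

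\smallskip\noindent
\emph{Step 4. The realization.}

A hyperplane containing the images of two main components contains those of $2m$ points of every other general component. By Step~1 there is no such hyperplane. So for $i\neq j$ the linear forms vanishing on $C_i$ inject into the sections of $f^*\OO(1)$ on $C_j$ vanishing at the $m$ common junctions. This space has dimension one. It follows that $f$ embeds $C_i$ as a rational normal curve spanning a hyperplane $H_i$. Moreover the $H_i$ are distinct, and $H_i$ meets $C_j$ exactly at the common junctions of $i$ and $j$.

Let $W$ be the span of the images of the last $m-1$ junctions; it is empty if $r=2$. Any $m$ distinct points of a rational normal curve of degree $m$ are independent. So $\dim W=r-3$, and the image $z_F$ of the junction on a flat $F$ is not in $W$. Projection from $W$ takes $H_1,\dots,H_c$ to distinct lines $L_1,\dots,L_c\subset\PP^2$. By the previous paragraph, the projection of $z_F$ lies on $L_i$ if and only if $i\in F$. Since each pair of indices lies in one flat, these lines realize $\mathcal M$. \qed

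\end{document}
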